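\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\begin{document}
\title[Cubic Dirac equation]{\bf A short proof of local well-posedness for the cubic Dirac equation in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pecher's theorem that the cubic Dirac equation in the plane is locally well-posed in $H^s$ for $s>1/2$. A determinant identity regroups the spinors in the nonlinearity, after which one bilinear $L^2$ estimate suffices. That estimate follows from conservation of charge. No Strichartz estimates are used. The argument also extends unconditional uniqueness from $s>3/4$ to all $s>1/2$.
\end{abstract}
\maketitle
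\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\hspace{-1.5em}{\it 2020 Mathematics Subject Classification:} 35Q41, 35A01, 35A02}

\section{Introduction and main results}
We study the cubic Dirac equation
\begin{equation}
\label{1}
i(\partial_t + \alpha \cdot \nabla) \psi + M \beta \psi = - \langle \beta \psi,\psi \rangle \beta \psi
\end{equation}
for $\psi:\R^{1+2}\to\C^2$, together with the initial condition
\begin{equation}
\label{2}
\psi(0) = \psi_0 \in H^s(\R^2) \, .
\end{equation}
The mass $M$ is any real number, and $\alpha^1,\alpha^2,\beta$ are any three pairwise anticommuting hermitian $(2\times 2)$-matrices with square $I$. The scalar product $\langle\cdot,\cdot\rangle$ of $\C^2$ is linear in its first argument.

Equations of this kind go back to Thirring \cite{T} and Soler \cite{So}. In the plane, scaling singles out the exponent $s=1/2$. Pecher \cite{P} proved local well-posedness for $s>1/2$ and unconditional uniqueness for $s>3/4$. His proof combines the null structure found by d'Ancona, Foschi and Selberg \cite{AFS} with sharp bilinear estimates for the wave equation, in a long case analysis over signs, frequencies and modulations.

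Small data in the critical space were later treated by Bournaveas and Candy \cite{BC} for $M=0$ and by Bejenaru and Herr \cite{BH} for $M\neq 0$, using null frame spaces. Candy and Herr \cite{CH} gave a unified proof based on atomic spaces and bilinear restriction estimates. For large global solutions see \cite{CHN}.

This note gives an elementary proof of Pecher's theorem; the endpoint $s=1/2$ is not considered. By duality one has to bound the integral of $\langle\beta u_1,u_2\rangle\langle\beta u_3,u_4\rangle$. Each bracket is controlled in $L^2_{xt}$ at the cost of just over half a derivative on whichever of its two entries we choose. This suffices unless the two highest frequencies sit in the same bracket. We remove that obstacle with the identity
\begin{equation}
\label{3}
\langle\beta u_1,u_2\rangle\langle\beta u_3,u_4\rangle
=\langle\beta u_1,u_4\rangle\langle\beta u_3,u_2\rangle-\det(u_1,u_3)\,\overline{\det(u_2,u_4)} \, ,
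\end{equation}
where $(u,v)$ is the matrix with columns $u,v\in\C^2$. To prove it, take the determinant of $(u_2,u_4)^*\beta\,(u_1,u_3)$ and use $\det\beta=-1$. Both products on the right separate $u_1$ from $u_2$ and $u_3$ from $u_4$, and $\det(u,v)$ obeys the same $L^2$ estimate as $\langle\beta u,v\rangle$.

The ingredients have the following sources. The $L^2$ estimate for free waves (Lemma \ref{L1}) is of Klainerman--Machedon type \cite{KM}. It appears in \cite[Section 1.1]{BC}, and we use the decomposition into travelling waves given there, which follows Tataru \cite{Ta}. We obtain the required bound on null planes by the classical flux argument; Li \cite{L} uses related balance laws in three dimensions. Formula (\ref{3}) is a Fierz identity. Such identities serve in \cite{BC} and \cite{CH} to exhibit the null structure of the Thirring model, but I do not know of an earlier use for regrouping frequencies in this problem. The uniqueness proof adapts the error formula for Lipschitz semigroups from the theory of conservation laws \cite[Chapter 2]{B}. Norms of negative order were used for unconditional uniqueness by Furioli and Terraneo \cite{FT}.

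Let $U(t)=e^{-t\alpha\cdot\nabla}$ be the free massless flow, which is unitary on every $H^r$, and put
$$ N(u_1,u_2,u_3)=\langle\beta u_1,u_2\rangle\beta u_3 \, , \qquad F(\psi)=iM\beta\psi+iN(\psi,\psi,\psi) \, . $$
For $s>1/2$ we have $H^s\subset L^4$ and $L^{4/3}\subset H^{-s}$. Hence
\begin{equation}
\label{4}
F:H^s\to H^{-s}\ \text{ is continuous, and bounded on bounded sets.}
\end{equation}
On an interval $J=[t_0,t_1]$, a function $\psi\in C^0(J,H^s)$ therefore solves (\ref{1}) in the sense of distributions, with $\psi(t_0)=f$, exactly when
\begin{equation}
\label{5}
\psi(t)=(\Gamma_f\psi)(t):=U(t-t_0)f+\int_{t_0}^t U(t-\sigma)F(\psi(\sigma))\,d\sigma \, .
\end{equation}

For $\omega\in S^1$ let $\Pi(\omega)=\frac12(I+\omega\cdot\alpha)$. The matrices $\Pi(\omega)$ and $\Pi(-\omega)$ are complementary orthogonal projections. Since $\beta$ interchanges their ranges, both have rank one. Writing $\Pi_\pm$ for the Fourier multipliers with symbols $\Pi(\pm\xi/|\xi|)$, we have $U(t)=e^{-it|D|}\Pi_++e^{it|D|}\Pi_-$.

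The Bourgain--Klainerman--Machedon spaces $X^{r,b}_\pm$ and $X^{r,b}$ are the completions of ${\mathcal S}(\R^{1+2})$ in the norms
\begin{align*}
\|u\|_{X^{r,b}_\pm}&=\|e^{\pm it|D|}u\|_{H^b_tH^r_x} \, , \\
\|u\|_{X^{r,b}}&=\|U(-t)u\|_{H^b_tH^r_x}=\big(\|\Pi_+u\|_{X^{r,b}_+}^2+\|\Pi_-u\|_{X^{r,b}_-}^2\big)^{\frac12} \, .
\end{align*}
Thus $X^{r,0}=L^2_tH^r_x$, and $X^{-r,-b}$ is the dual of $X^{r,b}$. Restrictions to $J$ form the spaces $X^{r,b}_\pm(J)$ and $X^{r,b}(J)$, normed by the infimum over all extensions. This infimum can be taken for each spatial frequency separately, so the minimizing extension does not depend on $r$. For $b>1/2$, Sobolev's embedding in $t$ gives
\begin{equation}
\label{6}
X^{r,b}(J)\subset X^{r,b}_+(J)+X^{r,b}_-(J)\subset C^0(J,H^r)
\end{equation}
with constants independent of $J$.

We prove the following two theorems. The first is the main result of \cite{P}, and the second was shown there for $s>3/4$.

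\begin{theorem}
\label{T1}
Let $s>1/2$, and let $b>1/2$ be sufficiently close to $1/2$. For every $R>0$ there is $T>0$ such that, whenever $\|\psi_0\|_{H^s}\le R$, the problem (\ref{1}), (\ref{2}) has exactly one solution
$$ \psi\in X^{s,b}_+([0,T])+X^{s,b}_-([0,T]) \, . $$
It lies in $X^{s,b}([0,T])\subset C^0([0,T],H^s)$ and, in these spaces, is a Lipschitz function of $\psi_0$.
\end{theorem}

\begin{theorem}
\label{T2}
Let $s>1/2$ and $T_0>0$. Then (\ref{1}), (\ref{2}) has at most one solution in $C^0([0,T_0],H^s)$.
\end{theorem}

Apart from Sobolev embeddings and complex interpolation, we quote only the standard linear estimate (\cite[Lemma 2.1]{GTV} or \cite[Lemma 5]{AFS}, applied to $\Pi_\pm u$).

\begin{prop}
\label{P1}
Let $r\in\R$ and $0\le a<1/2<b\le 1-a$, and let $J=[t_0,t_1]$ have length $|J|\le1$. The solution of $(\partial_t+\alpha\cdot\nabla)u=G$, $u(t_0)=f$, satisfies, uniformly in $J$,
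$$ \|u\|_{X^{r,b}(J)}\lesssim\|f\|_{H^r}+|J|^{1-a-b}\|G\|_{X^{r,-a}(J)} \, . $$
\end{prop}

Throughout, constants may depend on $M$ and on the exponents.

\section{Proof of the Theorems}
Both theorems rest on one estimate for the form
$$ \Lambda(u_1,u_2,u_3,u_4)=\int\langle N(u_1,u_2,u_3),u_4\rangle\,dx\,dt=\int\langle\beta u_1,u_2\rangle\langle\beta u_3,u_4\rangle\,dx\,dt \, . $$

\begin{prop}
\label{P2}
For every $s>1/2$ there is $a\in(0,1/2)$ such that, for Schwartz functions $u_1,\dots,u_4$ and each $j\in\{1,2,3,4\}$,
$$ |\Lambda(u_1,u_2,u_3,u_4)|\lesssim\|u_j\|_{X^{-s,a}}\prod_{k\neq j}\|u_k\|_{X^{s,a}} \, . $$
\end{prop}

\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
Take $a$ from Proposition \ref{P2} and any $b\in(1/2,1-a)$. For $r=\pm s$ and $\{j,k,l\}=\{1,2,3\}$, duality gives
$$ \|N(u_1,u_2,u_3)\|_{X^{r,-a}}\lesssim\|u_j\|_{X^{r,b}}\|u_k\|_{X^{s,b}}\|u_l\|_{X^{s,b}} \, . $$
Here the negative index in the proposition is placed on $u_4$ if $r=s$, and on $u_j$ if $r=-s$. By density the estimate holds for all $u_1,u_2,u_3\in X^{s,b}\subset L^\infty_tL^4_x$. Taking minimizing extensions, it also holds on any interval $J$. For the mass term we use
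$$ \|\beta u\|_{X^{r,-a}}\le\|u\|_{L^2_tH^r_x}\le\|u\|_{X^{r,b}} \, . $$

Let $|J|\le T\le1$, and let $K_J$ be the closed ball of radius $\rho$ about $0$ in $X^{s,b}(J)$. By Proposition \ref{P1}, for $f,g\in H^s$, $\psi,\phi\in K_J$ and $r=\pm s$,
\begin{equation}
\label{7}
\|\Gamma_f\psi-\Gamma_g\phi\|_{X^{r,b}(J)}\le C\|f-g\|_{H^r}+CT^{1-a-b}(1+\rho^2)\|\psi-\phi\|_{X^{r,b}(J)} \, .
\end{equation}
Choose $\rho=2CR$, and then $T$ with $CT^{1-a-b}(1+\rho^2)\le1/2$. Since $\Gamma_00=0$, the case $r=s$ shows that $\Gamma_f$ maps $K_J$ into itself and is a contraction whenever $\|f\|_{H^s}\le R$. Its fixed point is the required solution. Moreover, by (\ref{7}) any two solutions $\psi,\phi\in K_J$ satisfy
\begin{equation}
\label{8}
\|\psi-\phi\|_{X^{r,b}(J)}\le2C\|\psi(t_0)-\phi(t_0)\|_{H^r} \, , \qquad r=\pm s \, .
\end{equation}
For $r=s$ this is the Lipschitz dependence. Continuity in time follows from (\ref{6}). Uniqueness in the sum space follows from (\ref{6}) and Theorem \ref{T2}, whose proof uses only the solutions just constructed and (\ref{8}).
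\end{proof}

In the next two lemmas $B(u,v)$ denotes either $\langle\beta u,v\rangle$ or $\det(u,v)$. In both cases $|B(u,v)|=|B(v,u)|\le|u||v|$.

\begin{lemma}
\label{L1}
For $f\in H^{\frac12}$ and $g\in L^2$,
$$ \|B(U(t)f,U(t)g)\|_{L^2_{xt}}\lesssim\|f\|_{H^{\frac12}}\|g\|_{L^2} \, . $$
\end{lemma}

\begin{proof}
We may assume that $f$ and $g$ are Schwartz functions. Fourier inversion in polar coordinates gives
\begin{equation}
\label{9}
U(t)f(x)=\int_{S^1}f_\omega(x\cdot\omega-t)\,d\omega \, , \qquad
f_\omega(y)=\frac{\Pi(\omega)}{(2\pi)^2}\int_\R e^{i\lambda y}\widehat f(\lambda\omega)|\lambda|\,d\lambda \, ,
\end{equation}
where $\lambda>0$ accounts for $\Pi_+f$ and $\lambda<0$ for $\Pi_-f$. By Cauchy--Schwarz and Plancherel,
\begin{equation}
\label{10}
\Big(\int_{S^1}\|f_\omega\|_{L^2(\R)}\,d\omega\Big)^2\lesssim\int_{S^1}\int_\R|\widehat f(\lambda\omega)|^2\lambda^2\,d\lambda\,d\omega\lesssim\|f\|_{H^{\frac12}}^2 \, .
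\end{equation}
The range of $\Pi(\omega)$ is a complex line, which $\beta$ maps to its orthogonal complement. So $B$ vanishes on any two vectors of this line, and consequently
\begin{equation}
\label{11}
|B(f_\omega(y),z)|\le|f_\omega(y)|\,|\Pi(-\omega)z| \qquad (z\in\C^2) \, .
\end{equation}

The function $v=U(t)g$ satisfies $\partial_t|v|^2+\sum_k\partial_{x_k}\langle\alpha^kv,v\rangle=0$. Hence for each $y\in\R$, with $d\ell$ denoting arc length,
\begin{align*}
\frac{d}{dt}\int_{x\cdot\omega<y+t}|v|^2\,dx&=\int_{x\cdot\omega=y+t}\big(|v|^2-\langle(\omega\cdot\alpha)v,v\rangle\big)\,d\ell\\
&=2\int_{x\cdot\omega=y+t}|\Pi(-\omega)v|^2\,d\ell \, .
\end{align*}
The integral being differentiated stays between $0$ and $\|g\|_{L^2}^2$. Integrating in $t$ and using (\ref{11}), we get
\begin{align*}
\|B(f_\omega(x\cdot\omega-t),v)\|_{L^2_{xt}}^2&\le\int_\R|f_\omega(y)|^2\int_\R\int_{x\cdot\omega=y+t}|\Pi(-\omega)v|^2\,d\ell\,dt\,dy\\
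&\le\tfrac12\|f_\omega\|_{L^2(\R)}^2\|g\|_{L^2}^2 \, .
\end{align*}
The lemma now follows from (\ref{9}), Minkowski's inequality and (\ref{10}).
\end{proof}

\begin{lemma}
\label{L2}
For every $s>1/2$ there is $a\in(0,1/2)$ such that
$$ \|B(u,v)\|_{L^2_{xt}}\lesssim\|u\|_{X^{s,a}}\|v\|_{X^{0,a}} \, . $$
\end{lemma}

\begin{proof}
Put $\theta=\min(s-\frac12,\frac12)$ and $b_0=\frac12+\frac\theta4$. Fourier inversion in time for $U(-t)u$ gives $u=\int e^{it\tau}U(t)u_\tau\,d\tau$, where $\int\|u_\tau\|_{H^r}\,d\tau\lesssim\|u\|_{X^{r,b_0}}$ by Cauchy--Schwarz. Writing $v$ in the same way, we deduce from Lemma \ref{L1} that
$$ \|B(u,v)\|_{L^2_{xt}}\lesssim\|u\|_{X^{\frac12,b_0}}\|v\|_{X^{0,b_0}} \, . $$
The embeddings $H^{\frac14}(\R)\subset L^4(\R)$ and $H^{\frac32}(\R^2)\subset L^\infty(\R^2)$ give
$$ \|B(u,v)\|_{L^2_{xt}}\le\|u\|_{L^4_tL^\infty_x}\|v\|_{L^4_tL^2_x}\lesssim\|u\|_{X^{\frac32,\frac14}}\|v\|_{X^{0,\frac14}} \, . $$
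The $X^{r,b}$ norms are weighted $L^2$ norms of the space-time Fourier transform of $U(-t)u$. Bilinear complex interpolation with parameter $\theta$ (\cite[Theorems 4.4.1 and 5.5.3]{BL}) therefore bounds $B$ on $X^{\frac12+\theta,a}\times X^{0,a}$, where
$$ a=(1-\theta)b_0+\tfrac\theta4=\tfrac12-\tfrac{\theta^2}4 \, . $$
Since $\frac12+\theta\le s$, this proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{P2}}]
Take $a$ from Lemma \ref{L2}. We claim that for every labelling $\{i,j,k,l\}=\{1,2,3,4\}$,
\begin{equation}
\label{12}
|\Lambda(u_1,u_2,u_3,u_4)|\lesssim\|u_i\|_{X^{0,a}}\|u_j\|_{X^{0,a}}\|u_k\|_{X^{s,a}}\|u_l\|_{X^{s,a}} \, .
\end{equation}
If $u_i$ and $u_j$ lie in different brackets, this follows from Cauchy--Schwarz and Lemma \ref{L2}. Otherwise $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$. Then $u_i$ and $u_j$ lie in different factors of both products on the right of (\ref{3}), and the same argument applies to each product.

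It remains to move $s$ derivatives. For $n\ge0$ let $S_n$ be the sharp Fourier cutoff to $|\xi|\le2^n$, and put $S_{-1}=0$ and $P_n=S_n-S_{n-1}$. Fix $j$ and normalize the four norms in the proposition to be $1$. Let $\Lambda_{m,n}$ be the value of $\Lambda$ when $u_j$ is replaced by $P_mu_j$ and every other $u_k$ by $S_nu_k$. Since $S_nu\to u$ in $L^4_{xt}$ for Schwartz functions $u$,
$$ \Lambda(u_1,u_2,u_3,u_4)=\sum_{m\ge0}\sum_{n\ge0}(\Lambda_{m,n}-\Lambda_{m,n-1}) \, . $$
A summand vanishes unless $m\le n+2$, because three frequencies of size at most $2^n$ add up to at most $3\cdot2^n$. Changing one argument at a time splits the summand into three terms. Each contains $P_mu_j$, one factor $P_nu_i$ with $i\neq j$, and two further factors of norm at most $1$ in $X^{s,a}$. So (\ref{12}) yields
\begin{align*}
|\Lambda(u_1,u_2,u_3,u_4)|&\lesssim\sum_{i\neq j}\ \sum_{m\le n+2}\|P_nu_i\|_{X^{0,a}}\|P_mu_j\|_{X^{0,a}}\\
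&\lesssim\sum_{i\neq j}\ \sum_{m\le n+2}2^{-s(n-m)}\|P_nu_i\|_{X^{s,a}}\|P_mu_j\|_{X^{-s,a}}\lesssim1 \, .
\end{align*}
The last step is Cauchy--Schwarz for each fixed value of $n-m$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
Suppose that two solutions in $C^0([0,T_0],H^s)$ have the same data. Let $R$ bound their $H^s$ norms on $[0,T_0]$, and take the corresponding $\rho$ and $T$ from the proof of Theorem \ref{T1}. Let $\phi$ be either solution. For $t\in[0,T_0]$ let $\psi^t\in K_{[t,t+T]}$ be the solution constructed in that proof with $\psi^t(t)=\phi(t)$.

Fix $0<t_1\le\min(T,T_0)$ and put $h(t)=\psi^t(t_1)$ for $0\le t\le t_1$. For $0\le t<t'\le t_1$ we have
\begin{align*}
\|h(t')-h(t)\|_{H^{-s}}&\lesssim\|\phi(t')-\psi^t(t')\|_{H^{-s}}\\
&\le\int_t^{t'}\|F(\phi(\sigma))-F(\psi^t(\sigma))\|_{H^{-s}}\,d\sigma \, .
\end{align*}
The first inequality is trivial if $t'=t_1$. Otherwise it follows from (\ref{6}) and (\ref{8}) with $r=-s$, since the restrictions of $\psi^{t'}$ and $\psi^t$ both belong to $K_{[t',t_1]}$. The second follows from (\ref{5}), since $\phi$ and $\psi^t$ agree at time $t$.

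By (\ref{4}) and (\ref{6}) the integrand is bounded uniformly in $t$ and $\sigma$, so $h:[0,t_1]\to H^{-s}$ is Lipschitz. For fixed $t$ the integrand is continuous in $\sigma$ and vanishes at $\sigma=t$, so the right derivative of $h$ is zero at every $t<t_1$. Hence $h$ is constant, and
$$ \phi(t_1)=h(t_1)=h(0)=\psi^0(t_1) \, . $$
As $\psi^0$ depends only on the data, the two solutions agree on $[0,\min(T,T_0)]$. Finitely many repetitions, with the same $T$, cover $[0,T_0]$.
\end{proof}

\end{document}
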